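\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P_p}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof that fractal percolation is unrectifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Buczolich,
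J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and P\"oyht\"ari: for some
$\alpha_0<1$ depending on the parameters, fractal percolation is almost surely
purely $\alpha$-unrectifiable for all $\alpha_0<\alpha\le 1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Fractal percolation goes back to Mandelbrot's work on turbulence \cite{Man}.
Its parameters are integers $d,N\ge 2$ and a number $0\le p<1$. The cube
$[0,1]^d$ is cut into $N^d$ congruent closed subcubes, which survive
independently with probability $p$. Every survivor is treated in the same way,
and so on indefinitely. The points that survive all generations form a random
compact set $E$. If $p>N^{-d}$, then $E$ is non-empty with positive
probability, and on this event its Hausdorff dimension is almost surely
$\log(pN^d)/\log N$ \cite{KP}. A recent account of the model is given in
\cite{KT}.

Chayes, Chayes and Durrett \cite{CCD} discovered that, for $d=2$ and $p$ close
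to $1$, the set $E$ has non-trivial connected components with positive
probability, and Meester \cite{Me} showed that it then contains curves. These
curves are necessarily irregular. Their lower box counting dimension is bounded
away from $1$ by the work of Chayes \cite{C} and Orzechowski \cite{O}. Using
the methods of Aizenman and Burchard \cite{AB}, Broman et al.\ \cite{BCJM}
proved that their Hausdorff dimension exceeds $1$, and also that the
non-trivial components are unions of H\"older curves with a common exponent.

A curve which is allowed to leave $E$ is harder to control. For
$0<\alpha\le 1$, a set is called purely $\alpha$-unrectifiable if it meets the
image of every $\alpha$-H\"older curve in a set of zero
$\frac1\alpha$-dimensional Hausdorff measure. Buczolich, E.~J\"arvenp\"a\"a,
M.~J\"arvenp\"a\"a, Keleti and P\"oyht\"ari \cite[Theorem 6.13]{BJJKP} proved
that there is $\alpha_0=\alpha_0(p,d,N)<1$ such that, almost surely, $E$ is
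purely $\alpha$-unrectifiable for all $\alpha_0<\alpha\le 1$. Their argument
shows that broken lines inscribed in the curve grow exponentially in length.
This requires a specially designed hierarchy of scales and five algorithms for
colouring, subdividing and modifying the curve. The survey \cite{Bu} outlines
the same argument, and we know of no other proof. Related recent work concerns
directed paths in fractal percolation \cite{GGJ} and the intersections of
rectifiable curves with sets that are uniformly porous on lines \cite{IV}.

The purpose of this paper is to give a short proof of the theorem of
\cite{BJJKP} in its full generality, see Theorem~\ref{main}. We do not estimate
the length of the curve. At each scale we keep a single subcurve, the fastest
one, and discard the rest. Consequently, it suffices to understand the holes of
$E$ along one nested chain of cubes at a time, and this is done by a union
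bound. The only results used without proof are the Lebesgue density theorem and
the $5r$-covering theorem.

Several of the underlying ideas are borrowed. From \cite{BJJKP} we take the
notion of a good cube, in which all line segments run into holes, the
Pythagorean gain from avoiding a hole, and the use of a density point to keep
the curve near $E$. Asking for a gain at only half of the scales of each nested
chain is the idea behind the sparse straight runs of Aizenman and Burchard
\cite[Section 5]{AB}. For the frequency of scales with holes in fractal
percolation, see also \cite{BJ,CORS}. Passing repeatedly to the most stretched
piece is a familiar device in proofs of bi-Lipschitz non-embeddability, as in
\cite{LP}. Our contribution is the observation that it can replace the
hierarchy of scales and all the algorithms of \cite{BJJKP}.

Section~\ref{idea} sketches the argument, and Section~\ref{model} fixes the
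model and the scales. All probability estimates are in Section~\ref{goodcubes}.
In Section~\ref{speed}, we find a fast subcurve of any curve that stays near
$E$, and in Section~\ref{general} we deduce the theorem.

\section{Idea of the proof}\label{idea}

This section is informal and is not used later. Let $L$ be large and put
$M=L^3$. Suppose that a curve stays very near $E$ and moves the distance $r$ in
time $\tau$. Let $\tau'$ be the least time in which it moves the distance
$r/M$. The curve can be cut into about $\tau/\tau'$ pieces of diameter at most
$r/M$. Hence $\tau/\tau'\ge M-2$, where the $2$ is a rounding error. If the
chord of the curve runs through a hole of size $r/L$, the curve has to make a
detour, which costs an extra length of order $r/L^2$. This is worth $L$ extra
pieces, far more than was lost in rounding.

Now repeat this $q$ times, always inside the fastest piece. If there is a
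detour in at least half of the steps, the last piece covers the distance
$M^{-q}r$ in time at most $(M+1)^{-q}\tau$. For an $\alpha$-H\"older curve and
large $q$, this is impossible unless $(M+1)^\alpha\le M$.

We cannot predict which chain of cubes the fastest pieces will select, but
there are at most $M^{dq}$ candidates. The probability that some chord near a
given cube misses all holes is exponentially small in $L$, and so it is smaller
than any fixed negative power of $M$. Thus we can afford to require detours at
half of the scales of every chain.

\section{Fractal percolation model}\label{model}

Throughout, $d,N\ge 2$ and $0\le p<1$ are fixed, and $\N:=\{0,1,2,\dots\}$. We
write $B(x,r)$ for the closed Euclidean ball, $\lambda$ for the Lebesgue
measure on $\R$ and $\HH^s$ for the $s$-dimensional Hausdorff measure. The
distance from a point to the empty set is $\infty$.

For $j\ge 1$, let $\QQ_j$ be the family of the $N^{jd}$ closed grid cubes of
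side length $N^{-j}$ in $[0,1]^d$. Each cube of $\bigcup_j\QQ_j$ is
\emph{chosen} with probability $p$, independently of all the others. Denote the
resulting probability space by $(\Omega,\PP)$, let $F_j$ be the union of the
chosen cubes of $\QQ_j$, and set
\[
E=E(\omega):=\bigcap_{j=1}^\infty F_j.
\]

\begin{remark}
As in \cite[Section 3]{BJJKP}, choices are made also inside discarded cubes, so
the sets $F_j$ are independent. The set described in the introduction is
obtained by ignoring these additional choices. It is contained in $E$, and
therefore Theorem~\ref{main} applies to it as well.
\end{remark}

Set $\theta:=1-(1-p)^{(5d)^d}$. Since $\theta<1$, we may fix a power $L=N^m$,
depending only on $p$, $d$ and $N$, such that
\begin{equation}\label{Lchoice}
L\ge 4d\quad\text{and}\quad
(3L+1)^{2d}\,\theta^{L/(10d)}\le(2L^{3d})^{-4}.
\end{equation}
In particular, $L\ge 8$. For $n\in\N$, define
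\begin{equation}\label{scales}
M:=L^3,\qquad r_n:=M^{-n},\qquad \rho_n:=r_n/L,\qquad E_n:=F_{m(3n+1)}.
\end{equation}
Thus $E_n$ is the union of the chosen cubes of side length $\rho_n$. The sets
$E_n$ are independent, and each of them contains $E$.

Let $\DD_n$ be the partition of $\R^d$ into the half-open cubes
$r_n(v+[0,1)^d)$, $v\in\Z^d$, and let $D_n(x)$ be the one containing $x$. For
$D\in\DD_n$, we write $3D$ for the union of the $3^d$ cubes of $\DD_n$ that are
equal or adjacent to $D$. Note that $B(x,r_n)\subset 3D_n(x)$.

\section{Existence of good cubes}\label{goodcubes}

In this section we show that, almost surely, every point lies in arbitrarily
small cubes in which holes are frequent along all chains of subcubes. We start
with a single scale. The following definition and lemma are variants of
\cite[Definition 4.3 and Proposition 4.9]{BJJKP}.

\begin{definition}\label{good}
A cube $D\in\DD_n$ is \emph{good} if every line segment of length $r_n$ in $3D$
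contains a point $z$ with $\dist(z,E_n)\ge 2\rho_n$. Otherwise, $D$ is
\emph{bad}.
\end{definition}

\begin{lemma}\label{probbad}
For all $n\in\N$ and $D\in\DD_n$, we have
$\PP(D\text{ is bad})\le(2M^d)^{-4}$.
\end{lemma}

\begin{proof}
Rescale so that $\rho_n=1$ and $r_n=L$. If $D$ is bad, then $3D$ contains a
segment of length $L$ all of whose points are within distance $2$ of $E_n$.
Move its end points to nearest points $u,v\in\Z^d$, which lie in the closure of
$3D$. No point of the segment moves by more than $d$. Hence
$|u-v|\ge L-2d\ge L/2$, and every point of the segment $[u,v]$ is within
distance $2+d\le 2d$ of $E_n$.

Fix one of the at most $(3L+1)^{2d}$ such pairs $u,v$. Select at least
$L/(10d)$ points on $[u,v]$ with spacing $5d$, and consider the balls of radius
$2d$ centred at them. No unit cube meets two of these balls, and each ball meets
at most $(4d+2)^d\le(5d)^d$ unit grid cubes. So the balls meet $E_n$
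independently, each with probability at most $\theta$. The probability that all
of them do is at most $\theta^{L/(10d)}$. Summing over the pairs and using
\eqref{Lchoice} proves the claim.
\end{proof}

We now consider $q$ consecutive scales.

\begin{definition}\label{qgood}
Let $q\ge 1$ be an integer. A cube $D\in\DD_n$ is \emph{$q$-good} if, for every
$y\in 3D$, at least half of the $q$ cubes
$D_n(y),D_{n+1}(y),\dots,D_{n+q-1}(y)$ are good.
\end{definition}

\begin{proposition}\label{everypoint}
Almost surely, for all $x\in[0,1]^d$ and all $q\ge 1$, the cube $D_n(x)$ is
$q$-good for infinitely many $n\in\N$.
\end{proposition}

\begin{proof}
Fix $q$, and let $D\in\DD_n$. The chain $D_n(y),\dots,D_{n+q-1}(y)$ is
determined by its last member, so the points $y\in 3D$ give
$3^dM^{d(q-1)}\le M^{dq}$ different chains. The members of a chain are bad
independently, because the goodness of a cube of $\DD_k$ depends only on $E_k$.
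Summing over the chains and over the at most $2^q$ possible sets of bad
members, we get from Lemma~\ref{probbad} that
\[
\PP(D\text{ is not }q\text{-good})\le M^{dq}\,2^q\,(2M^d)^{-2q}=(2M^d)^{-q}.
\]

This event depends only on $E_n,\dots,E_{n+q-1}$, so we may repeat the argument
with blocks of $q$ scales. Let $i\le j$. The points $x\in[0,1]^d$ give at most
$2^dM^{djq}$ different chains $D_{iq}(x),D_{(i+1)q}(x),\dots,D_{jq}(x)$, and
the members of each chain are $q$-good independently. Therefore, the
probability that one of these chains has no $q$-good member is at most
\[
2^dM^{djq}(2M^d)^{-q(j-i+1)}=2^dM^{dq(i-1)}\,2^{-q(j-i+1)},
\]
which tends to $0$ as $j\to\infty$. Thus, almost surely, for every
$x\in[0,1]^d$ there is $j\ge i$ such that $D_{jq}(x)$ is $q$-good. The claim
follows by intersecting these events over all $i$ and $q$.
\end{proof}

\section{Increase of speed}\label{speed}

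The rest of the paper is deterministic. The next proposition, which is the
heart of the proof, says that a curve staying near $E$ around a $q$-good cube
has a subcurve whose average speed is larger by the factor $(1+1/M)^q$.

\begin{proposition}\label{fast}
Fix $\omega\in\Omega$, and suppose that $D_n(x)$ is $q$-good. Let
$\gamma\colon[a,b]\to B(x,r_n)$ be continuous with
$|\gamma(a)-\gamma(b)|=r_n$ and
\begin{equation}\label{near}
\dist(\gamma(t),E)\le r_{n+q}\quad\text{for all }t\in[a,b].
\end{equation}
Then there is an interval $[a',b']\subset[a,b]$ such that
\[
|\gamma(a')-\gamma(b')|=r_{n+q}\quad\text{and}\quad
b'-a'\le(M+1)^{-q}(b-a).
\]
\end{proposition}

\begin{proof}
Set $I_{n-1}:=[a,b]$. For $k=n,\dots,n+q$, let $I_k=[a_k,b_k]$ be a shortest
subinterval of $I_{k-1}$ with $|\gamma(a_k)-\gamma(b_k)|=r_k$. It exists by
continuity and compactness, and its length $\tau_k$ is positive. By minimality
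and the intermediate value theorem,
\begin{equation}\label{minimal}
|\gamma(t)-\gamma(t')|\le r_k\quad\text{whenever }t,t'\in I_{k-1}
\text{ and }|t-t'|\le\tau_k.
\end{equation}
In particular, $\diam\gamma(I_k)=r_k$.

Let $n\le k<n+q$ and $t\in I_k$. The intervals $[a_k,t]$ and $[t,b_k]$ can be
cut into altogether at most $\tau_k/\tau_{k+1}+2$ intervals of length at most
$\tau_{k+1}$. Applying \eqref{minimal} to each of them, with $k+1$ in place of
$k$, gives
\begin{equation}\label{twosides}
|\gamma(a_k)-\gamma(t)|+|\gamma(t)-\gamma(b_k)|
\le\Bigl(\frac{\tau_k}{\tau_{k+1}}+2\Bigr)r_{k+1}.
\end{equation}
The left hand side is at least $r_k=Mr_{k+1}$, so
\begin{equation}\label{always}
\tau_k/\tau_{k+1}\ge M-2.
\end{equation}

Set $y:=\gamma(a_{n+q})$, and suppose that $D_k(y)$ is good. Since
$y\in\gamma(I_k)$, the chord $S:=[\gamma(a_k),\gamma(b_k)]$, whose length is
$r_k$, lies in $B(y,r_k)\subset 3D_k(y)$. Hence there is $z\in S$ with
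$\dist(z,E)\ge\dist(z,E_k)\ge 2\rho_k$. By continuity, $\gamma(t)$ lies in the
hyperplane through $z$ orthogonal to $S$ for some $t\in I_k$. By \eqref{near},
\[
h:=|\gamma(t)-z|\ge 2\rho_k-r_{n+q}\ge\rho_k=L^2r_{k+1}.
\]
The point $z$ divides $S$ into parts of lengths $u$ and $v$ with
$u+v=Mr_{k+1}$. For this $t$, the left hand side of \eqref{twosides} equals
\[
\sqrt{u^2+h^2}+\sqrt{v^2+h^2}\ge\sqrt{(u+v)^2+4h^2}
\ge r_{k+1}\sqrt{M^2+4L^4}\ge(M+L)r_{k+1},
\]
where we used the triangle inequality in $\R^2$ and $M=L^3$. As $L\ge 8$, we
conclude that
\begin{equation}\label{gain}
\tau_k/\tau_{k+1}\ge M+6\quad\text{if }D_k(y)\text{ is good}.
\end{equation}

Finally, $y\in B(x,r_n)\subset 3D_n(x)$, so \eqref{gain} applies to at least
half of the indices $k=n,\dots,n+q-1$. Using \eqref{always} for the others, we
obtain
\[
\frac{b-a}{\tau_{n+q}}\ge\frac{\tau_n}{\tau_{n+q}}
\ge\bigl((M-2)(M+6)\bigr)^{q/2}\ge(M+1)^q,
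\]
since $M\ge 7$. Thus $[a',b']:=I_{n+q}$ has the required properties.
\end{proof}

\section{Pure $\alpha$-unrectifiability}\label{general}

It remains to find a place where Proposition~\ref{fast} can be applied. We use
the definitions of \cite{BJJKP}, in which the H\"older constant may vary from
point to point. Below, $I\subset\R$ is a compact interval.

\begin{definition}\label{unrect}
Let $0<\alpha\le 1$. A curve $\gamma\colon I\to\R^d$ is \emph{$\alpha$-H\"older}
if, for each $t\in I$, there is $H_t<\infty$ such that
$|\gamma(t)-\gamma(u)|\le H_t|t-u|^\alpha$ for all $u\in I$. A set
$K\subset\R^d$ is \emph{purely $\alpha$-unrectifiable} if
$\HH^{1/\alpha}(K\cap\gamma(I))=0$ for every such curve.
\end{definition}

The following standard fact (compare \cite[Theorem 6.9]{Mat}) will prevent the
curve from spending too much time near a typical point. It takes the place of
the tightness used in \cite{BJJKP}.

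\begin{lemma}\label{density}
Let $\mu$ be a finite Borel measure on $\R^d$ and let $s>0$. For
$\HH^s$-almost every $x\in\R^d$, there is $T<\infty$ such that
$\mu(B(x,r))\le Tr^s$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $Z$ be the set where this fails, and let $T>0$. Each $x\in Z$ is the centre
of a ball with $\mu(B(x,r))>Tr^s$, and the radii are at most
$\delta:=(\mu(\R^d)/T)^{1/s}$. By the $5r$-covering theorem
\cite[Theorem 2.1]{Mat}, there is a countable disjoint family of these balls
whose fivefold enlargements cover $Z$. Hence
$\HH^s_{10\delta}(Z)\le 10^s\mu(\R^d)/T$. Letting $T\to\infty$ gives
$\HH^s(Z)=0$.
\end{proof}

We can now state and prove the theorem.

\begin{theorem}\label{main}
Let $d,N\ge 2$ and $0\le p<1$. With $M=M(p,d,N)$ as in \eqref{scales}, set
\[
\alpha_0:=\frac{\log M}{\log(M+1)}<1.
\]
Then, almost surely, $E$ is purely $\alpha$-unrectifiable for all
$\alpha_0<\alpha\le 1$.
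\end{theorem}

\begin{proof}
Fix $\omega$ for which the conclusion of Proposition~\ref{everypoint} holds. Let
$0<\alpha\le 1$ and $s:=1/\alpha$, and suppose that $\gamma\colon I\to\R^d$ is
an $\alpha$-H\"older curve with $\HH^s(E\cap\gamma(I))>0$. We have to show that
$\alpha\le\alpha_0$.

As $H$ runs through $\N$, the compact sets
\[
A:=\{t\in I\mid\gamma(t)\in E\text{ and }
|\gamma(t)-\gamma(u)|\le H|t-u|^\alpha\text{ for all }u\in I\}
\]
cover $\gamma^{-1}(E)$. Fix $H$ such that $\HH^s(\gamma(A))>0$. Since
$(\diam\gamma(U))^s\le H^s\diam U$ for $U\subset A$, the curve maps
$\lambda$-null subsets of $A$ to $\HH^s$-null sets. So the images of the
Lebesgue density points of $A$ form a set of positive $\HH^s$-measure. Applying
Lemma~\ref{density} to the image of $\lambda|_I$ under $\gamma$, we find a
density point $c$ of $A$ and $T<\infty$ such that $x:=\gamma(c)\in E$ satisfies
\begin{equation}\label{time}
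\lambda\bigl(\gamma^{-1}(B(x,r))\bigr)\le Tr^s\quad\text{for all }r>0.
\end{equation}

The point $c$ is interior to $I$. By \eqref{time}, for all large $n$ there is a
first time $t_n>c$ with $|\gamma(t_n)-x|=r_n$, and $t_n-c\le Tr_n^s$. Since $c$
is a density point,
\[
\delta_n:=\lambda([c,t_n]\setminus A)=o(r_n^s)\quad\text{as }n\to\infty.
\]
Every point of $[c,t_n]$ is within distance $\delta_n$ of a point of $A$.
Comparing with that point gives, for all $t,u\in[c,t_n]$,
\begin{equation}\label{almost}
\dist(\gamma(t),E)\le H\delta_n^\alpha=o(r_n)\quad\text{and}\quad
|\gamma(t)-\gamma(u)|\le 2H(|t-u|+\delta_n)^\alpha.
\end{equation}

Fix $q\ge 1$. There are infinitely many $n$ for which $D_n(x)$ is $q$-good. For
all large such $n$, the first estimate in \eqref{almost} shows that
$\gamma|_{[c,t_n]}$ satisfies \eqref{near}, because $r_{n+q}=M^{-q}r_n$.
Applying the second estimate to the end points of the interval given by
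Proposition~\ref{fast}, we get
\[
M^{-q}r_n\le 2H\bigl((M+1)^{-q}\,Tr_n^s+\delta_n\bigr)^\alpha.
\]
Dividing by $r_n$ and letting $n\to\infty$ along these values yields
\[
M^{-q}\le 2HT^\alpha(M+1)^{-\alpha q}.
\]
This holds for every $q$, and $H$ and $T$ do not depend on $q$. Hence
$(M+1)^\alpha\le M$, that is, $\alpha\le\alpha_0$.
\end{proof}

\begin{remark}
The exponent $\alpha_0$ is explicit through \eqref{Lchoice}, but we have made no
attempt to optimise it. In particular, the proof does not decide the question,
raised in \cite{BJJKP}, whether $\alpha_0$ can be taken to be the H\"older
exponent obtained in \cite{BCJM}.
\end{remark}

\end{document}
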